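\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\widehat{\mathbb{R}^n}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Teichm\"uller's problem and uniform perfectness]{Teichm\"uller's problem for domains with uniformly perfect boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Teichm\"uller's problem, quasiconformal map, quasihyperbolic metric, uniformly perfect set, Gromov hyperbolic domain}

\begin{abstract}
We estimate the quasihyperbolic displacement of $K$-quasiconformal automorphisms of a domain $D\subsetneq\R^n$ with identity boundary values. For sense-preserving maps and $K>1$, the displacement is uniformly bounded if and only if $\partial D$ is uniformly perfect. No hyperbolicity or uniformity of $D$ is needed, and the bound is $O(K\log K)$. For Gromov hyperbolic domains we improve the theorem of Zhou and Rasila to the bound $O(K^{1/n})$, whose order is optimal in every domain. This order does not persist without hyperbolicity: for convex domains in dimensions $n\ge3$, the optimal order is $K^{1/n}\log K$.
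\end{abstract}

\maketitle

\section{Introduction and main results}

Teichm\"uller's problem asks how far a quasiconformal self-map of a domain can move a point while it keeps the boundary fixed. Let $D\subsetneq\R^n$, $n\ge2$, be a domain, with closure and boundary taken in $\Sn=\R^n\cup\{\infty\}$. Put
$$\T_K(D)=\big\{f:\overline D\to\overline D \text{ a homeomorphism}\ \big|\ f|_D \text{ is $K$-quasiconformal},\ f|_{\partial D}=\id\big\},$$
and let $\T_K^+(D)$ consist of its sense-preserving members. The two classes coincide unless $D$ is dense in $\R^n$. Throughout, $K$ bounds the maximal dilatation, and $k_D$ and $j_D$ are the quasihyperbolic and distance ratio metrics.

The planar problem goes back to Teichm\"uller \cite{T} and Krzy\.z \cite{Kr}; for the ball in space see \cite{MV}. Extending a result of Vuorinen \cite{Vu}, Vuorinen and Zhang \cite{VZ} proved $k_D(x,f(x))\le cK^{1/n}$ for uniform domains with uniformly perfect boundary. Zhou and Rasila \cite[Theorem 1.1]{ZR} bounded $j_D(x,f(x))$ whenever $\partial D$ is uniformly perfect. To bound the larger quantity $k_D(x,f(x))$, they assumed that $D$ is $\psi$-uniform or Gromov hyperbolic. Our first result needs neither assumption.

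\begin{thm}\label{thm-1}
For $n\ge2$ and $C>1$ there is a constant $c=c(n,C)$ with the following property. If $K\ge1$ and
\begin{enumerate}
\item $D\subsetneq\R^n$ is a domain,
\item $\partial D$ is $C$-uniformly perfect,
\item $f\in\T_K^+(D)$,
\end{enumerate}
then $k_D(x,f(x))\le cK\log(eK)$ for all $x\in D$.
\end{thm}

\begin{rem}
The orientation hypothesis cannot be dropped. Let $D=\R^n\setminus\{y: y_n=0,\ |y|\ge1\}$, and let $f\in\T_1(D)$ be the reflection in $\{y_n=0\}$. The boundary is uniformly perfect. Every curve in $D$ from $te_n$ to $-te_n$ passes within distance $1$ of $\partial D$, so $k_D(te_n,f(te_n))\ge2\log t$ for $t>1$.
\end{rem}

Uniform perfectness cannot be dropped either, and we obtain a characterization.

\begin{cor}\label{cor-1}
For a domain $D\subsetneq\R^n$ and $K>1$, the following are equivalent:
\begin{enumerate}
\item $\partial D$ is uniformly perfect;
\item $\sup\{k_D(x,f(x)) : x\in D,\ f\in\T_K^+(D)\}<\infty$.
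\end{enumerate}
\end{cor}

Next, let $D$ be $\delta$-hyperbolic with respect to $k_D$, with Gromov boundary $\partial^*D$. Let $\T_K^*(D)$ be the class of $K$-quasiconformal automorphisms of $D$ that induce the identity on $\partial^*D$. The main theorem of Zhou and Rasila \cite[Theorem 1.2]{ZR} bounds the displacement in this class by a constant $L(n,\delta,C,K)$ when $\partial^*D$ is $C$-uniformly perfect. They note that their bound is unlikely to be sharp. Versions for rough quasi-isometries of Gromov hyperbolic spaces, and converse statements, appear in \cite{Sh,ZPR,LZ,Z}. As far as we know, these do not give the optimal growth in $K$, which our second result determines.

\begin{thm}\label{thm-2}
For $n\ge2$, $\delta\ge0$ and $C>1$ there is a constant $c=c(n,\delta,C)$ with the following property. If $K\ge1$, $D\subsetneq\R^n$ is a $\delta$-hyperbolic domain, and either
\begin{enumerate}
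\item $\partial^*D$ is $C$-uniformly perfect in a visual metric and $f\in\T_K^*(D)$, or
\item $\partial D$ is $C$-uniformly perfect and $f\in\T_K^+(D)$,
\end{enumerate}
then $k_D(x,f(x))\le cK^{1/n}$ for all $x\in D$.

Conversely, for every such $D$, every $x\in D$ and every $K\ge1$, some $f\in\T_K^*(D)\cap\T_K^+(D)$ satisfies $k_D(x,f(x))\ge K^{1/n}-2$.
\end{thm}

\begin{rem}
Case (2) extends the estimate of \cite{VZ} from uniform domains to Gromov hyperbolic domains. Case (1) gives the order $K^{1/n}$ also in Corollaries 1.2 and 1.3 of \cite{ZR}, on rough isometries and inner uniform domains, since these are deduced there from the displacement bound.
\end{rem}

It is natural to expect that $cK^{1/n}$ is the correct bound in Theorem \ref{thm-1} too. For $n\ge3$ this is false, even for convex domains.

\begin{thm}\label{thm-3}
For $n\ge3$ there is a constant $c=c(n)$ with the following properties.
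\begin{enumerate}
\item If $D\subsetneq\R^n$ is a convex domain and $f\in\T_K(D)$, then
$$k_D(x,f(x))\le cK^{1/n}\log(eK)\quad\text{for all }x\in D.$$
\item If $D$ is the slab between two parallel hyperplanes and $K\ge c$, then there are $f\in\T_K^+(D)$ and $x\in D$ with
$$k_D(x,f(x))\ge c^{-1}K^{1/n}\log K.$$
\end{enumerate}
\end{thm}

\begin{rem}
We do not determine the optimal order in Theorem \ref{thm-1}. It lies between $K^{1/n}\log K$ and $K\log K$ for $n\ge3$, and between $K^{1/2}$ and $K\log K$ for $n=2$. Also, our sharpness statements concern $K\to\infty$. For $n\ge3$ the bounds in Theorems \ref{thm-1} and \ref{thm-2} cannot tend to $0$ as $K\to1$, as rotations of $\R^n\setminus\R^{n-2}$ show; see \cite{Vu}.
\end{rem}

Section \ref{sec-2} collects the tools. Sections \ref{sec-3}, \ref{sec-4} and \ref{sec-5} contain the proofs of Theorems \ref{thm-1}, \ref{thm-2} and \ref{thm-3}, respectively. Corollary \ref{cor-1} is proved at the end of Section \ref{sec-3}.

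\section{Preliminaries and auxiliary results}\label{sec-2}

\subsection{Notation}
The letter $c$ denotes constants that depend only on $n$, and on $C$ and $\delta$ when these occur in the hypotheses. Its value may change from line to line, but never depends on $K$. We write $a\asymp b$ if $a/c\le b\le ca$, and $t_+=\max\{t,0\}$. Euclidean balls are denoted by $B(x,r)$ and Euclidean length by $\ell$.

\subsection{Metric geometry}
For $x,y\in D$, let $d(x)=\dist(x,\R^n\setminus D)$ and
$$k(x,y)=k_D(x,y)=\inf_\gamma\int_\gamma\frac{|dz|}{d(z)},\qquad j(x,y)=j_D(x,y)=\log\Big(1+\frac{|x-y|}{\min\{d(x),d(y)\}}\Big),$$
where $\gamma$ runs over the rectifiable curves from $x$ to $y$ in $D$. The space $(D,k)$ is proper and geodesic, and
$$|\log(d(x)/d(y))|\le j(x,y)\le k(x,y);$$
see \cite{GO,BHK}. We write $B_k$ and $\diam_k$ for balls and diameters in $(D,k)$, and we use the measure $d\mu=d(y)^{-n}\,dy$. Note that
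\begin{equation}\label{whitney}
B(z,d(z)/4)\subset B_k(z,1/2).
\end{equation}
A locally Lipschitz function $\phi$ is $1$-Lipschitz for $k$ exactly when $|\nabla\phi|\le1/d$ a.e.

\begin{defn}
We call $\partial D$ \emph{$C$-uniformly perfect} if $D$ contains no annulus $\{y: r\le|y-p|\le Cr\}$ with $p\in\R^n\setminus D$ and $r>0$.
\end{defn}

This is the usual description by separating annuli \cite{JV}. It is quantitatively equivalent to the definition by the spherical metric used in \cite{ZR}.

\subsection{Quasiconformal maps}
A homeomorphism $f:D\to D$, of either orientation, is \emph{$K$-quasiconformal} if both $g=f$ and $g=f^{-1}$ lie in $W^{1,n}_{\rm loc}$ and satisfy $\|Dg\|^n\le K|J_g|$ a.e. The paper \cite{ZR} uses the metric definition. The two constants bound each other in terms of $n$, and linear dilatation at most $H$ gives $K\le H^{n-1}$; see \cite{Va}.

If $u$ is locally Lipschitz on $D$, then $u\circ f\in W^{1,n}_{\rm loc}(D)$, and for Borel sets $E\subset D$,
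\begin{equation}\label{qc}
\int_E|\nabla(u\circ f)|^n\le K\int_{f(E)}|\nabla u|^n .
\end{equation}
We abbreviate $I(u)=\int_D|\nabla u|^n$. Each $f\in\T_K(D)$ is extended by the identity to a homeomorphism of $\Sn$.

The following two examples are standard radial and shear constructions.

\begin{lem}\label{models}
Let $D\subsetneq\R^n$ be a domain and $K\ge1$.
\begin{enumerate}
\item Suppose that $p\in\R^n\setminus D$ and $\{r\le|y-p|\le e^Mr\}\subset D$, and put $\beta=K^{1/(n-1)}$. Then some $f\in\T_K^+(D)$ is the identity outside this annulus and moves a point a $k$-distance at least $M(\beta-1)/(\beta+1)$.
\item For each $x\in D$ there is $f\in\T_K^+(D)$ with $\sup_yk(y,f(y))<\infty$ and $j(x,f(x))\ge K^{1/n}-2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Use the radial map that acts on $\log(|y-p|/r)\in[0,M]$ by the piecewise linear homeomorphism with slope $\beta$ on $[0,M/(1+\beta)]$ and slope $1/\beta$ afterwards. Its dilatation is $\beta^{n-1}$. It shifts the break point by $M(\beta-1)/(\beta+1)$, and the claim follows from $d(y)\le|y-p|$.

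(2) Put $s=K^{1/n}-1$ and $g(y)=e^{-sy_n/|y|}y$ on $\mathbb H^n=\{y_n>0\}$. In the conformal coordinates $(t,\omega)=(\log|y|,y/|y|)$ this is the shear $(t,\omega)\mapsto(t-s\omega_n,\omega)$. So $g$ is $(1+s)^n$-quasiconformal, fixes $\partial\mathbb H^n$ pointwise, and moves each point a hyperbolic distance at most $s$.

Let $B=B(x,d(x))$ and $p\in\partial B\cap\partial D$. Conjugate $g$ by a M\"obius map $B\to\mathbb H^n$ with $x\mapsto e_n$ and $p\mapsto0$, and extend by the identity. The resulting map $f\in\T_K^+(D)$ has $k$-displacement at most $s$. The point $f(x)$ lies on $[x,p]$ at hyperbolic distance $s$ from $x$ in $B$. Hence $d(f(x))=2d(x)/(1+e^s)$, and $j(x,f(x))\ge s-\log2$.
\end{proof}

\subsection{Hardy's inequality}
Let $\W$ be the space of continuous functions $u\in W^{1,n}_{\rm loc}(D)$ such that $\{|u|\ge t\}$ is a compact subset of $D$ for every $t>0$. The next result is due to Ancona, Lewis \cite{Le} and Sugawa in various forms. The quantitative statement we need is \cite[Theorem 3.18]{KS}, together with the remark on unbounded domains that follows it.

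\begin{thm}\label{hardy}
If $\partial D$ is $C$-uniformly perfect, then there is $c_H=c_H(n,C)$ such that
$$\int_D|u|^n\,d\mu\le c_HI(u)\qquad\text{for all }u\in\W.$$
\end{thm}

The usual statement for compactly supported functions gives this one when applied to $(|u|-t)_+$ with $t\to0$.

\begin{lem}\label{cap}
Let $\partial D$ be $C$-uniformly perfect. If $u\in\W$ and $u\ge1$ on a connected set $Z\subset D$, then $\diam_kZ\le\max\{2,cI(u)\}$.
\end{lem}

\begin{proof}
Suppose that $L=\diam_kZ>2$, and fix $z_0\in Z$. For each integer $0\le i<L/2$ choose $z_i\in Z$ with $k(z_0,z_i)=i$. By \eqref{whitney}, the balls $B_i=B(z_i,d(z_i)/4)$ are disjoint and none contains $Z$. Thus $Z$ meets each sphere $S_t=\partial B(z_i,t)$ with $t<d(z_i)/4$. The Sobolev embedding on $(n-1)$-spheres gives, for a.e. such $t$,
$$1\le\max_{S_t}|u|^n\le c\int_{S_t}\big(t|\nabla u|^n+t^{1-n}|u|^n\big).$$
Integrating against $dt/t$ over $[d(z_i)/8,d(z_i)/4]$, we get
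$$1\le c\int_{B_i}|\nabla u|^n+c\int_{B_i}|u|^n\,d\mu.$$
Now sum over $i$ and apply Theorem \ref{hardy}.
\end{proof}

\subsection{Gromov hyperbolic domains}
A domain is \emph{$\delta$-hyperbolic} if each side of any geodesic triangle in $(D,k)$ lies within distance $\delta$ of the other two sides. For $\partial^*D$ and its visual metrics see \cite{ZR}; we fix the visual parameter in terms of $\delta$. A quasiconformal automorphism of bounded $k$-displacement induces the identity on $\partial^*D$. We use two known results.

\begin{thm}[{\cite[Chapter 7]{BHK}, \cite[Theorem 0.1]{BB}}]\label{GH}
Let $D\subsetneq\R^n$ be $\delta$-hyperbolic. There is $A=A(n,\delta)\ge1$ such that the following holds. If $\gamma$ is a quasihyperbolic geodesic and $\beta$ is a curve in $D$ with the same endpoints, then $\ell(\gamma)\le A\ell(\beta)$, and $\beta$ meets $B(z,Ad(z))$ for every $z\in\gamma$.
\end{thm}

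\begin{thm}[{\cite[Theorem 1.2]{ZR}}]\label{ZR}
If $D\subsetneq\R^n$ is $\delta$-hyperbolic, $\partial^*D$ is $C$-uniformly perfect and $f\in\T_K^*(D)$, then $k(x,f(x))\le L(n,\delta,C,K)$ for all $x\in D$.
\end{thm}

\section{Proof of Theorem \ref{thm-1}}\label{sec-3}

In Subsections \ref{poles} and \ref{choice}, $\partial D$ is $C$-uniformly perfect and $f\in\T_K^+(D)$.

\subsection{A topological lemma}
Brown and Kister \cite{BK} proved that a sense-preserving homeomorphism of the sphere leaves invariant each complementary component of its fixed point set. Their theorem suggested the next lemma, which locates a connecting continuum. The proof is a degree argument of Leray--Schauder type.

\begin{lem}\label{top}
Let $F$ be a sense-preserving homeomorphism of $\Sn$, and let
$$X=\{0,\infty,F^{-1}(0),F^{-1}(\infty)\}\cup\{z\in\R^n\setminus\{0\}: F(z)=-tz\text{ for some }t>0\}.$$
Then the component of $X$ containing $0$ contains $\infty$ or $F^{-1}(0)$.
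\end{lem}

\begin{proof}
The set $X$ is compact. If the claim fails, then $X$ is a disjoint union of compact sets $X_0\ni0$ and $X_1\supset\{\infty,F^{-1}(0)\}$. Choose a continuous function $\kappa:\Sn\to[0,1]$ equal to $1$ near $X_0$ and to $0$ near $X_1$. Define $G=F$ where $\kappa=1$, $G=\id$ where $\kappa=0$, and
$$G(z)=\kappa(z)F(z)+(1-\kappa(z))z\qquad\text{where }0<\kappa<1.$$
The closure of $\{0<\kappa<1\}$ misses $X$. Therefore $G:\Sn\to\Sn$ is continuous, and it takes neither of the values $0,\infty$ on $\{0<\kappa<1\}$.

Since $\kappa(0)=1$ and $\kappa(F^{-1}(0))=0$, the map $G$ omits $0$, and so $\deg G=0$. On the other hand, $\infty\in G^{-1}(\infty)\subset\{\infty,F^{-1}(\infty)\}$. Near each point of $G^{-1}(\infty)$, the map $G$ equals $F$ or the identity and has local degree $1$. Hence $\deg G\ge1$, a contradiction.
\end{proof}

\subsection{An estimate with two poles}\label{poles}

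\begin{lem}\label{twopole}
For all $a,b\in D$,
$$\min\{k(a,b),\,k(a,f(a))\}\le cK\big(1+j(a,b)\big).$$
\end{lem}

\begin{proof}
Assume $a\ne b$, and put $m=j(a,b)$. Take a M\"obius map $\Theta$ with $|\Theta(y)|=|y-a|/|y-b|$. By the triangle inequality,
\begin{equation}\label{ann}
\big|\log|\Theta(y)|\big|\le m\qquad\text{for }y\in\Sn\setminus D.
\end{equation}
Let $F=\Theta\circ f^{-1}\circ\Theta^{-1}$, and let $X$ be as in Lemma \ref{top}. Define
$$v(z)=\min\big\{1,(|\log|z||-m)_+\big\},\qquad P(z)=\min\big\{1,(m+2-|\log|z||)_+\big\}\frac z{|z|},$$
extended continuously to $0$ and $\infty$. The derivatives of $v$ and $P$ are at most $c/|z|$, and they vanish where $|\log|z||>m+2$. So their $n$-th powers have integral at most $c(1+m)$. Put
$$\chi=\max\big\{v,\ v\circ F,\ \tfrac12|P\circ F-P|\big\}.$$

This function is continuous on $\Sn$. Outside $\Theta(D)$ we have $F=\id$, so $\chi=0$ there by \eqref{ann}. Thus $u=\chi\circ\Theta$ belongs to $\W$. By conformal invariance and \eqref{qc},
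$$I(u)\le cK(1+m).$$

Moreover, $\chi\ge1$ on $X$. Indeed, if $z\in X$ and both $v(z)$ and $v(F(z))$ are less than $1$, then $P(z)$ and $P(F(z))$ are opposite unit vectors. In particular, $\Theta^{-1}(X)\subset D$. By Lemma \ref{top}, a connected subset of $\Theta^{-1}(X)$ joins $a$ to $b$ or to $f(a)$. Lemma \ref{cap} completes the proof.
\end{proof}

\subsection{Choice of the second pole}\label{choice}

\begin{lem}\label{pole}
For each $x\in D$ there is $b\in D$ with
$$j(x,b)\le c\log(eK)\qquad\text{and}\qquad k(b,f(x))\le cK\log(eK).$$
\end{lem}

\begin{proof}
We normalize $d(x)=1$ and begin with three estimates.

First,
\begin{equation}\label{coarse}
k(f(y),f(y'))\le cK\big(1+k(y,y')\big)\qquad\text{for }y,y'\in D.
\end{equation}
Indeed, $u=(2-k(z,\cdot))_+$ satisfies $I(u)\le\mu(B_k(z,2))\le c$. Applied to $u\circ f^{-1}$, Lemma \ref{cap} shows that the image of the closed unit $k$-ball about $z$ has $k$-diameter at most $cK$. Subdividing a geodesic gives \eqref{coarse}.

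Second, let $\sigma_0=(2c_H)^{1/n}$. Theorem \ref{hardy}, applied to $(T+\sigma_0-k(x,\cdot))_+$, gives $\mu(B_k(x,T+\sigma_0))\ge2\mu(B_k(x,T))$. Hence
\begin{equation}\label{growth}
\mu(B_k(x,T))\ge c^{-1}2^{T/\sigma_0}\qquad\text{for }T\ge1.
\end{equation}

Third, for $q\in\R^n$ and $r>0$, let $Y(q,r)$ be the set of $y\in D$ such that one of the points $y,f(y)$ lies in $\overline B(q,r)$ and the other lies outside $B(q,2r)$. Let $\phi$ be a $(1/r)$-Lipschitz function equal to $1$ on $\overline B(q,r)$ and to $0$ outside $B(q,2r)$. Then $u=\phi\circ f-\phi\in\W$, $I(u)\le cK$, and $|u|=1$ on $Y(q,r)$. By Theorem \ref{hardy},
\begin{equation}\label{cross}
\mu(Y(q,r))\le cK.
\end{equation}

Now let $U=B_k(x,T)$. We have $U\subset B(x,e^T)$ and $d\ge e^{-T}$ on $U$. Thus $\mu(U\cap B(q,2e^{-T}))\le c$ for every $q$. By \eqref{growth} and \eqref{cross}, we may fix $T$ with $\log(eK)\le T\le c\log(eK)$ such that $U$ is not contained in $Y(x,e^T)$, nor in any set $Y(q,e^{-T})\cup B(q,2e^{-T})$.

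Choose $y_0\in U\setminus Y(x,e^T)$ and put $q=f(y_0)$. Then $|q-x|<2e^T$. Next choose $y_1\in U$ outside $Y(q,e^{-T})\cup B(q,2e^{-T})$. Then $|f(y_1)-q|>e^{-T}$.

By \eqref{coarse}, a geodesic from $q$ to $f(y_1)$ has $k$-length at most $cKT$. Its initial arc in $\overline B(q,e^{-T})$ has Euclidean length at least $e^{-T}$. This arc therefore contains a point $b$ with $d(b)\ge e^{-T}/(cKT)$. Since $|b-x|\le3e^T$, we get $j(x,b)\le cT$. Finally, \eqref{coarse} gives
$$k(b,f(x))\le k(b,q)+k(f(y_0),f(x))\le cKT.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
Take $b$ from Lemma \ref{pole}. By Lemma \ref{twopole}, either $k(x,f(x))$ or $k(x,b)$ is at most $cK\log(eK)$. In the second case use $k(x,f(x))\le k(x,b)+k(b,f(x))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-1}]
Theorem \ref{thm-1} shows that (1) implies (2). If (1) fails, then Lemma \ref{models}(1) applies with arbitrarily large $M$, so (2) fails.
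\end{proof}

\section{Proof of Theorem \ref{thm-2}}\label{sec-4}

\subsection{The main estimate}
The following lemma also yields the upper bound in Theorem \ref{thm-3}. It combines a capacity comparison in the spirit of \cite{Vu,VZ} with De Giorgi's iteration over level sets.

\begin{lem}\label{key}
Let $\partial D$ be $C$-uniformly perfect, and let $f:D\to D$ be a $K$-quasiconformal homeomorphism. Suppose that $\phi:D\to\R$ is $1$-Lipschitz for $k$, that $I(\phi)<\infty$, and that $\psi=\phi\circ f-\phi$ belongs to $\W$. If $x\in D$ and $\Lambda=\psi(x)>0$, then
$$\Lambda\le cK^{1/n}\log\Big(2+\frac{I(\phi)}\Lambda\Big).$$
\end{lem}

\begin{proof}
The function $\tilde\psi=\psi\circ f^{-1}=\phi-\phi\circ f^{-1}$ also belongs to $\W$. For $t\ge0$ put
$$E_t=\{\psi>t\},\qquad h(t)=\int_{E_t}|\nabla\psi|^n+\int_{f(E_t)}|\nabla\tilde\psi|^n.$$
By \eqref{qc} for $f$ and $f^{-1}$,
$$h(t)\le2^nK\Big(\int_{E_t}|\nabla\phi|^n+\int_{f(E_t)}|\nabla\phi|^n\Big).$$
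Consequently,
$$h(0)\le2^{n+1}KI(\phi)\qquad\text{and}\qquad h(t)\le2^nK\big(\mu(E_t)+\mu(f(E_t))\big).$$
Theorem \ref{hardy}, applied to $(\psi-t)_+$ and $(\tilde\psi-t)_+$, gives for $\sigma>0$
$$\sigma^n\big(\mu(E_{t+\sigma})+\mu(f(E_{t+\sigma}))\big)\le c_Hh(t).$$
With $\sigma=(2^{n+1}c_HK)^{1/n}$ we obtain $h(t+\sigma)\le h(t)/2$. As $h$ is nonincreasing,
\begin{equation}\label{decay}
h(t)\le c\,2^{-t/\sigma}KI(\phi).
\end{equation}

We may assume that $\Lambda>\max\{8,\sigma\}$. Let $Z$ be the component of $E_{\Lambda/2}$ containing $x$. Its closure is compact in $D$, so it has a boundary point $y\in D$, and $\psi(y)=\Lambda/2$. Then
$$\Lambda/2=\psi(x)-\psi(y)\le k(x,y)+k(f(x),f(y)).$$
Hence $Z$ or $f(Z)$ has $k$-diameter at least $\Lambda/4>2$. Apply Lemma \ref{cap} to $(4\psi/\Lambda-1)_+$ in the first case and to $(4\tilde\psi/\Lambda-1)_+$ in the second. Together with \eqref{decay}, this gives
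$$\Lambda^{n+1}\le c\,h(\Lambda/4)\le c\,2^{-\Lambda/(4\sigma)}KI(\phi).$$
Since $K\le c\sigma^n\le c\Lambda^n$, it follows that $2^{\Lambda/(4\sigma)}\le cI(\phi)/\Lambda$.
\end{proof}

\subsection{Reduction to bounded displacement}
The lower bound in Theorem \ref{thm-2} is Lemma \ref{models}(2). For the upper bound, we first check that in both cases
\begin{equation}\label{red}
\partial D\text{ is $c$-uniformly perfect}\qquad\text{and}\qquad H:=\sup_{z\in D}k(z,f(z))<\infty.
\end{equation}
In case (2) this follows from Theorem \ref{thm-1}. In case (1), Theorem \ref{ZR} gives $H<\infty$. The same theorem applies to the maps of Lemma \ref{models}(1) with dilatation $2$, which lie in $\T_2^*(D)$. It bounds $M$ there in terms of $n,\delta,C$, and this proves \eqref{red}. Below we use only the finiteness of $H$, not its size.

\subsection{The test function}
Fix $x\in D$, and assume that $L=k(x,f(x))\ge1$. Let $\gamma$ be a geodesic from $x$ to $f(x)$. For integers $0\le i\le L$ take $z_i\in\gamma$ with $k(x,z_i)=i$. With $A$ from Theorem \ref{GH}, put
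$$r_i=d(z_i),\qquad B_i=B(z_i,2Ar_i),\qquad \varrho=\max_i\,r_i^{-1}\mathbf 1_{B_i}.$$
Then
\begin{equation}\label{rho}
\varrho\le\frac{2A+1}{d}\ \text{ on }D,\qquad\int\varrho^n\le cL,\qquad\sum_ir_i^{-1}\mathbf 1_{B_i}\le c\varrho.
\end{equation}
The first two inequalities are immediate. For the third, fix $z$ and an integer $m$, and consider the indices $i$ with $z\in B_i$ and $2^m\le r_i<2^{m+1}$. The corresponding balls $B(z_i,r_i/4)$ are disjoint by \eqref{whitney} and lie in $B(z,(2A+1)2^{m+1})$. So there are at most $c$ such indices, and it remains to sum a geometric series in $m$.

Let $\beta$ be a rectifiable curve from $x$ to $f(x)$ in $D$. We claim that its length inside each $B_i$ is at least $r_i/(4A)$. By Theorem \ref{GH}, $\beta$ meets $B(z_i,Ar_i)$, so the claim holds if $\beta$ leaves $B_i$. Otherwise use $\ell(\beta)\ge\ell(\gamma)/A\ge r_i/(4A)$, where the last step follows from \eqref{whitney} and $L\ge1$. Hence \eqref{rho} gives $\int_\beta\varrho\,|dz|\ge L/c$.

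Define
$$\phi(z)=\frac1{2A+1}\inf_\beta\int_\beta\varrho\,|dw|,$$
where $\beta$ runs over the rectifiable curves from $x$ to $z$ in $D$. Then $\phi$ is $1$-Lipschitz for $k$, and $|\nabla\phi|\le\varrho$ a.e. With $\psi=\phi\circ f-\phi$, we have
$$I(\phi)\le cL\qquad\text{and}\qquad\psi(x)\ge L/c.$$

It remains to check that $\psi\in\W$. Let $\gamma_z$ be a geodesic from $z$ to $f(z)$. On $\gamma_z$ we have $d\le e^Hd(z)$, so
$$|\psi(z)|\le\int_{\gamma_z}\varrho\,|dw|\le He^Hd(z)\max\varrho.$$
Thus $\psi$ tends to $0$ at finite boundary points. If $\gamma_z$ meets the bounded set $\bigcup_iB_i$ at $w$, then $|z-w|\le e^Hd(w)$. Hence $\psi(z)=0$ for large $|z|$.

Lemma \ref{key} now gives $L\le c\psi(x)\le cK^{1/n}$. \qed

\section{Proof of Theorem \ref{thm-3}}\label{sec-5}

\subsection{The upper bound}
Let $D$ be convex. Each point of $\R^n\setminus D$ lies in a closed half-space disjoint from $D$, so $\partial D$ is $2$-uniformly perfect. Let $y=f(x)\ne x$ and $r=|x-y|$, and put
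$$\Delta_x(t)=\max\{d(z): z\in D,\ |z-x|\le t\},\qquad\Lambda_x=\int_0^r\frac{dt}{\Delta_x(t)}.$$
Define $\Delta_y$ and $\Lambda_y$ in the same way. The function
$$\phi(z)=\int_0^{\min\{|z-x|,r\}}\frac{dt}{\Delta_x(t)}$$
is $1$-Lipschitz for $k$. It is continuous on $\Sn$, so $\phi\circ f-\phi\in\W$. Since $\Delta_x$ is nondecreasing, $t/\Delta_x(t)\le\Lambda_x$ for $t\le r$. Therefore
$$I(\phi)\le c\int_0^r\frac{t^{n-1}}{\Delta_x(t)^n}\,dt\le c\Lambda_x^n.$$
Lemma \ref{key} yields $\Lambda_x\le cK^{1/n}\log(2+c\Lambda_x^{n-1})$, and hence $\Lambda_x\le cK^{1/n}\log(eK)$. Using $f^{-1}$, we get the same bound for $\Lambda_y$.

Put $t_i=2^{-i}r$, and choose $z_i\in D$ with $|z_i-x|\le t_i$ and $d(z_i)=\Delta_x(t_i)$. The function $d$ is concave on $D$. Integration along the segment $[z_{i+1},z_i]$ thus gives
$$k(z_{i+1},z_i)\le\frac{3t_{i+1}}{\Delta_x(t_{i+1})}\le6\int_{t_{i+2}}^{t_{i+1}}\frac{dt}{\Delta_x(t)}.$$
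As $z_i\to x$, we get $k(x,z_0)\le6\Lambda_x$. The corresponding point $w_0$ for $y$ satisfies $k(y,w_0)\le6\Lambda_y$. Finally,
$$k(z_0,w_0)\le\frac{3r}{\min\{\Delta_x(r),\Delta_y(r)\}}\le3\max\{\Lambda_x,\Lambda_y\}.$$
So $k(x,y)\le15\max\{\Lambda_x,\Lambda_y\}$, which proves (1).

\subsection{A planar construction}
The map in (2) will shear the slab by a multiple of a function $\tau$ on a two-dimensional cross-section. At the same time it slides points along the level curves of $\tau$, so that the regions where $\tau$ is steep are expanded onto regions where $\tau$ is nearly flat. The resulting Jacobian offsets the steepness.

\begin{lem}\label{planar}
Let $\Sigma=\R\times(-2,2)$ and $R>1$. There are a compactly supported Lipschitz function $\tau$ on $\Sigma$ and a sense-preserving bilipschitz homeomorphism $\eta:\Sigma\to\Sigma$, equal to the identity outside a compact set, such that $\tau(0)=\log R$, $\tau\circ\eta=\tau$, and
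\begin{equation}\label{pl}
\|D\eta^{\pm1}\|\le cR^3,\qquad|\nabla\tau|^n\le cJ_{\eta^{\pm1}}\quad\text{a.e.}
\end{equation}
\end{lem}

\begin{proof}
Write $\langle t\rangle=\max\{1,|t|\}$ and $\alpha=1/(2n)$. For $\zeta=(p,q)\in\R^2$ put $r=r(\zeta)=\max\{1,|p|,|q|\}$. Divide the plane into
$$P=\{|q|\le\langle p\rangle\}\qquad\text{and}\qquad S=\{|q|\ge\langle p\rangle\}.$$
Define $\Phi(p,q)=(u,v)$ by
\begin{align*}
u&=p,& v&=q/\langle p\rangle&&\text{on }P,\\
u&=p\langle p\rangle/|q|,& v&=\operatorname{sgn}(q)\big(2-(\langle u\rangle/|q|)^\alpha\big)&&\text{on }S.
\end{align*}
The formulas agree on $P\cap S$, and $\Phi$ maps $P$ onto $\R\times[-1,1]$. The map $(p,q)\mapsto(u,q)$ is a homeomorphism of $S$. For fixed $u$, the quantity $|v|$ increases from $1$ to $2$ as $|q|$ runs over $[\langle u\rangle,\infty)$. Hence $\Phi:\R^2\to\Sigma$ is a locally bilipschitz homeomorphism.

On $S$ put $a=(|q|/\langle u\rangle)^\alpha$ and $b=|q|/\langle p\rangle$. Since $\langle p\rangle^2/|q|\le\langle u\rangle\le|q|$,
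\begin{equation}\label{ab}
1\le a^n\le b\le r.
\end{equation}
On $S$ we have $\partial_pu\asymp1/b$, and the derivative of $v$ in $q$ at fixed $u$ is $\alpha/(ar)$. Thus
\begin{equation}\label{jac}
J_\Phi=\frac1r\ \text{ on }P,\qquad J_\Phi\asymp\frac1{abr}\ \text{ on }S.
\end{equation}
Direct differentiation gives $\|D\Phi\|\le c$. By \eqref{ab} and \eqref{jac}, it follows that $\|(D\Phi)^{-1}\|\le cr^3$.

Define $\tau$ by $\tau(\Phi(\zeta))=(\log(R/r(\zeta)))_+$. On $\Phi(P)$ we have $r=\langle u\rangle$. On $\Phi(S)$ we have $\log r=\log\langle u\rangle-\alpha^{-1}\log(2-|v|)$ and $2-|v|=1/a$. Therefore
\begin{equation}\label{grad}
|\nabla\tau|\le1/r\ \text{ on }\Phi(P),\qquad|\nabla\tau|\le ca\ \text{ on }\Phi(S).
\end{equation}

Let $\Omega$ rotate each circle $|\zeta|=t$ through an angle that equals $\pi/2$ for $t\le2R$, equals $0$ for $t\ge4R$, and is linear in between. Then $\Omega$ preserves area and is bilipschitz with an absolute constant. Put $\eta=\Phi\circ\Omega\circ\Phi^{-1}$. This map is the identity outside $\Phi(\{|\zeta|\le4R\})$, and $\|D\eta^{\pm1}\|\le cR^3$. We have $\tau\circ\eta=\tau$, because $\Omega$ preserves $r$ on the disk $|\zeta|\le2R$, while $r>R$ outside it.

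It suffices to check the last inequality in \eqref{pl} at points $\Phi(\zeta)$ with $1<r(\zeta)<R$, since $\nabla\tau=0$ a.e. elsewhere. There $\Omega^{\pm1}$ preserves $r$ and interchanges $P$ and $S$, and
$$J_{\eta^{\pm1}}(\Phi(\zeta))=J_\Phi(\Omega^{\pm1}\zeta)/J_\Phi(\zeta).$$
We use \eqref{ab}--\eqref{grad}. If $\zeta\in S$, then $J_{\eta^{\pm1}}\asymp ab\ge a^n\ge|\nabla\tau|^n/c$. If $\zeta\in P$, then $J_{\eta^{\pm1}}\ge r^{-2}/c\ge|\nabla\tau|^n/c$.
\end{proof}

\subsection{The lower bound}
After a similarity, $D=\R\times\Sigma\times\R^{n-3}$. For $s>1$, let $R=s^{n/(3n+6)}$ and take $\tau,\eta$ from Lemma \ref{planar}. Define
$$f(t,w,z)=\big(t+s\tau(w),\,\eta(w),\,z\big).$$
Because $\tau\circ\eta=\tau$, the inverse is $f^{-1}(t,w,z)=(t-s\tau(w),\eta^{-1}(w),z)$. By \eqref{pl},
$$J_{f^{\pm1}}=J_{\eta^{\pm1}}\ge R^{-6}/c,\qquad\|Df^{\pm1}\|\le s|\nabla\tau|+cR^3.$$
Using the second inequality in \eqref{pl}, we obtain
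$$\frac{\|Df^{\pm1}\|^n}{J_{f^{\pm1}}}\le c\big(s^n+R^{3n+6}\big)\le c_1s^n,\qquad c_1=c_1(n).$$

The map $f$ is the identity near both boundary hyperplanes and has bounded Euclidean displacement. Hence $f\in\T_K^+(D)$ when $s=(K/c_1)^{1/n}$. Since $d\le2$ in $D$,
$$k(0,f(0))\ge\tfrac12|f(0)|\ge\tfrac12s\log R\ge c^{-1}K^{1/n}\log K$$
for all sufficiently large $K$. This proves (2). \qed

\end{document}
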